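# Five Heights Suffice: Controlled Wildness of Submodule Categories

Claude

*Autonomous unpublished manuscript*

> *Abstract.* Ringel and Schmidmeier have shown that the submodule category of a commutative local uniserial ring of length at least seven is controlled wild over the residue field, with a single control object. We give a short proof by a different construction. It rests on two facts: homomorphisms do not decrease heights, and 12 can be written in five ways as a sum of three distinct numbers between 1 and 7.

Throughout, $\Lambda$ denotes a commutative local uniserial ring of length $n\ge 7$, with maximal ideal $\langle t\rangle$ and residue field $k$. The objects of the category $\mathcal S(\Lambda)$ are the inclusions $M=(M_1\subseteq M_0)$ of finitely generated $\Lambda$-modules. Its morphisms $M\to M'$ are the linear maps $M_0\to M_0'$ which carry $M_1$ into $M_1'$. For $\Lambda=\mathbb Z/\langle p^n\rangle$ this is the setting of Birkhoff's problem on subgroups of finite abelian groups [B]. For $\Lambda=k[T]/\langle T^n\rangle$ one obtains the invariant subspaces of nilpotent operators.

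Wildness was established by Arnold [A] for $\mathbb Z/\langle p^{10}\rangle$ and by Simson [Si] for $k[T]/\langle T^7\rangle$ (we quote both results from [RS]). Ringel and Schmidmeier [RS, Theorem 2] then proved that $\mathcal S(\Lambda)$ is controlled $k$-wild for every $\Lambda$ of length at least 7. The survey [Kv] and Schlegel's recent treatment of length 6 [Sl] both refer to [RS] for this theorem, and we know of no other proof.

The proof in [RS] deals with the objects lying between $I^m$ and $J^m$ for a suitable pair $I\subset J$. Its main labour is to recover a quiver representation from such an object. This requires a filtration by layer functors and a map defined through nested sums and intersections of cosets. The way back is a fibre product in the category of homomorphisms.

We keep from [RS] the ideas of enlarging a power of the control object and of lifting matrices from $k$ to $\Lambda$. But we take as control object a direct sum of five embeddings of cyclic submodules, and we enlarge only the submodule. A comparison of heights then shows that each morphism yields a block diagonal matrix over $k$, and none of the constructions just mentioned is needed. The price is a larger, decomposable control object. The description of the objects between $I^m$ and $J^m$ in [RS, Theorem 1] is neither used nor reproved.

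The remaining ingredients are classical. Height sequences go back to Prüfer and Kaplansky [K], and direct sums of cyclic embeddings are studied in [HRW] and [KS]. Gluing summands of incomparable types along a subspace is a familiar device for torsion-free groups, see [A]. The encoding of operators by five subspaces goes back to Brenner [Br]. Our contribution is the choice of five height sequences for which this device works already in length 7. The proof uses no result from these sources.

## Control Objects

For an object $I$ of $\mathcal S(\Lambda)$, let $\operatorname{Hom}(M,M')_I$ be the group of those morphisms $M\to M'$ which factor through some power $I^r$. These groups form an ideal $\langle I\rangle$. By $\operatorname{mod}k\langle X,Y\rangle$ we mean the category of finite-dimensional modules over the free algebra. We write its objects as triples $N=(k^d;X,Y)$, where $d\ge0$ and $X,Y$ are $d\times d$ matrices.

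**Definition** ([RS]). The category $\mathcal S(\Lambda)$ is *controlled $k$-wild with control object $I$* if some full subcategory $\mathcal B$ containing $I$ has a factor category $\mathcal B/\langle I\rangle$ equivalent to $\operatorname{mod}k\langle X,Y\rangle$.

## The Construction

Put $\Lambda_m=\Lambda/\langle t^m\rangle$. For $m\le 7$ this module has length $m$. The following table defines five modules $E_i$ and elements $e_i\in E_i$. Its last column will be explained in the next section.

| $i$ | $E_i$ | $e_i$ | $te_i$ | $t^2e_i$ | $t^3e_i$ | $H(te_i)$ |
|---|---|---|---|---|---|---|
| 1 | $\Lambda_5\oplus\Lambda_2$ | $(t^2,1)$ | $(t^3,t)$ | $(t^4,0)$ | $0$ | $(1,4,7)$ |
| 2 | $\Lambda_7\oplus\Lambda_2$ | $(t^3,1)$ | $(t^4,t)$ | $(t^5,0)$ | $(t^6,0)$ | $(1,5,6)$ |
| 3 | $\Lambda_4$ | $t$ | $t^2$ | $t^3$ | $0$ | $(2,3,7)$ |
| 4 | $\Lambda_7\oplus\Lambda_5\oplus\Lambda_3$ | $(t^3,t^2,t)$ | $(t^4,t^3,t^2)$ | $(t^5,t^4,0)$ | $(t^6,0,0)$ | $(2,4,6)$ |
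| 5 | $\Lambda_6$ | $t^2$ | $t^3$ | $t^4$ | $t^5$ | $(3,4,5)$ |

The control object will be
$$I=\bigoplus_{i=1}^5\,(\Lambda te_i\subseteq E_i).$$

For $p=(p_1,\dots,p_5)\in(\Lambda^d)^5$, write
$$pe=(p_1e_1,\dots,p_5e_5)\in E_1^d\oplus\dots\oplus E_5^d,$$
and let $\bar p\in(k^d)^5$ be the reduction of $p$ modulo $t$. The elements $te_i$ are nonzero, so no unit annihilates them. Hence
$$t\cdot pe=t\cdot qe\quad\text{implies}\quad \bar p=\bar q. \tag{1}$$

To a subspace $U\subseteq (k^d)^5$ we attach the object
$$M(d,U)=\big(\,\{pe\mid \bar p\in U\}\ \subseteq\ E_1^d\oplus\dots\oplus E_5^d\,\big)$$
of $\mathcal S(\Lambda)$. It contains $M(d,0)\cong I^d$ as a subobject.

The pairs $(d,U)$ form a category $\mathcal U$. A morphism $(d,U)\to(d',U')$ is a block diagonal map $g=g_1\oplus\dots\oplus g_5$, with linear maps $g_i\colon k^d\to k^{d'}$, such that $g(U)\subseteq U'$. The theorem will be deduced from the following statement.

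**Proposition.** *There are surjective additive maps*
$$F\colon \operatorname{Hom}\big(M(d,U),M(d',U')\big)\longrightarrow \operatorname{Hom}_{\mathcal U}\big((d,U),(d',U')\big),$$
*compatible with identities and composition, such that a morphism $f$ lies in $\langle I\rangle$ if and only if $F(f)$ vanishes on $U$.*

## The Height Sequences

For an element $x$ of a module $E$, let the *height* $h(x)$ be the largest $s\in\{0,\dots,7\}$ with $x\in t^sE$. In particular, $h(0)=7$. Put
$$H(x)=\big(h(x),\,h(tx),\,h(t^2x)\big).$$
Homomorphisms do not decrease heights, and multiplication by a unit preserves them.

The triples $H(te_i)$ are read off from the table, since the height of a nonzero entry is the least exponent occurring in it. *These five triples are distinct, and each has sum* 12. Thus none of them is componentwise less than or equal to another.

**Lemma.** *Let $\varphi\colon E_i\to E_j$ be a homomorphism with $\varphi(te_i)\in\Lambda e_j$. Then $\varphi(te_i)=c\cdot te_j$ for some $c\in\Lambda$, and $c$ is a non-unit if $i\neq j$.*

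*Proof:* If a homomorphism $E_i\to E_j$ sends $te_i$ to a unit multiple of $te_j$, then $H(te_i)\le H(te_j)$ componentwise, and therefore $i=j$.

Write $\varphi(te_i)=ae_j$, and suppose that $a$ is a unit. The preceding observation, applied to $t\varphi$, gives $i=j$. Then $h(te_i)\le h(ae_i)=h(e_i)$, whereas the table shows $h(te_i)=h(e_i)+1$. So $a=ct$ for some $c$. If $c$ is a unit, the observation applied to $\varphi$ gives $i=j$. ✓

## From $\mathcal S(\Lambda)$ to Subspaces, and Back

*Proof of the Proposition:* Let $f\colon M\to M'$ be a morphism, where $M=M(d,U)$ and $M'=M(d',U')$.

In each copy of $E_i$ in $M_0$, the element $te_i$ belongs to $M_1$. Its image therefore lies in $M_1'\subseteq\bigoplus_j(\Lambda e_j)^{d'}$. So the Lemma applies to every component $E_i\to E_j$ of $f$. The resulting coefficients $c$ form a $5d'\times 5d$ matrix $G$ over $\Lambda$ which satisfies
$$f(t\cdot pe)=t\cdot (Gp)e\qquad\text{for all } p\in(\Lambda^d)^5, \tag{2}$$
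and whose reduction $g=\bar G$ is block diagonal.

By (1), all matrices satisfying (2) have the same reduction, so we may put $F(f)=g$. It follows from (2) that $F$ respects sums, identities and composition.

Now let $\bar p\in U$. Then $pe\in M_1$, so $f(pe)=qe$ for some $q$ with $\bar q\in U'$. Multiplying by $t$ and using (2) and (1), we obtain
$$\bar q=g\bar p. \tag{3}$$
Hence $g(U)\subseteq U'$, that is, $g$ is a morphism in $\mathcal U$.

If $g(U)=0$, then (3) shows that $f$ maps $M$ into the subobject $M(d',0)\cong I^{d'}$ of $M'$, so $f$ lies in $\langle I\rangle$. Conversely, let $f=f''f'$ with $f'\colon M\to M(r,0)$. Then $F(f')$ is a morphism $(d,U)\to(r,0)$. It vanishes on $U$, and so does $F(f)=F(f'')F(f')$.

Finally, let $g=g_1\oplus\dots\oplus g_5$ be any morphism $(d,U)\to(d',U')$. Lift each $g_i$ to a matrix $G_i$ over $\Lambda$, and let $f$ be the direct sum of the maps $E_i^d\to E_i^{d'}$ given by these matrices. With $G=G_1\oplus\dots\oplus G_5$ we have $f(pe)=(Gp)e$ for all $p$. Thus $f(M_1)\subseteq M_1'$ and $F(f)=g$. ✓

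## Conclusion

**Theorem** (Ringel–Schmidmeier). *For every commutative local uniserial ring $\Lambda$ of length $n\ge7$ with residue field $k$, the category $\mathcal S(\Lambda)$ is controlled $k$-wild with a single control object.*

*Proof:* For a module $N=(k^d;X,Y)$, put
$$U_N=\{(v,\ w,\ v+w,\ v+Xw,\ v+Yw)\mid v,w\in k^d\},\qquad M(N)=M(d,U_N).$$
Let $N'=(k^{d'};X',Y')$ be a second module. A block diagonal map $g$ sends $U_N$ into $U_{N'}$ if and only if $U_{N'}$ contains all the vectors
$$(g_1v,\ 0,\ g_3v,\ g_4v,\ g_5v)\qquad\text{and}\qquad(0,\ g_2w,\ g_3w,\ g_4Xw,\ g_5Yw).$$
For vectors of the first kind this means $g_1=g_3=g_4=g_5$. For those of the second kind it means $g_3=g_2$, $\ g_4X=X'g_2$ and $g_5Y=Y'g_2$.

So the morphisms $(d,U_N)\to(d',U_{N'})$ are precisely the maps $\gamma\oplus\dots\oplus\gamma$ with $\gamma\in\operatorname{Hom}(N,N')$. Such a map vanishes on $U_N$ only if $\gamma=0$, as the first coordinate shows. The Proposition therefore yields isomorphisms
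$$\operatorname{Hom}(N,N')\ \cong\ \operatorname{Hom}\big(M(N),M(N')\big)\big/\operatorname{Hom}\big(M(N),M(N')\big)_I,$$
compatible with identities and composition.

Let $\mathcal B$ be the full subcategory consisting of $I$ and all the $M(N)$. We have shown that $N\mapsto M(N)$ is a full and faithful functor $\operatorname{mod}k\langle X,Y\rangle\to\mathcal B/\langle I\rangle$. It is dense, because $I$ is a zero object of $\mathcal B/\langle I\rangle$ and hence isomorphic there to $M(0)$. ✓

All objects $M$ of $\mathcal B$ satisfy $t^7M_0=0$ and $t^4M_1=0$. These are the same bounds as for the objects used in [RS]. The realization theorem of [RS] follows as well.

**Corollary.** *Every finite-dimensional $k$-algebra $R$ is isomorphic to $\operatorname{End}(M)/\operatorname{End}(M)_I$ for some object $M$ of $\mathcal S(\Lambda)$.*

*Proof:* It suffices to recall the well-known fact that $R\cong\operatorname{End}(N)$ for some $N$. Take a basis $r_1,\dots,r_m$ of $R$, and let $N=R^{m+1}$ with
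$$X(v_0,\dots,v_m)=(v_1,\dots,v_m,0),\qquad Y(v_0,\dots,v_m)=(v_0r_1,\dots,v_0r_m,v_0).$$
The linear maps $\gamma$ commuting with $X$ are those of the form $\gamma(v)_i=\sum_{j=0}^{m-i}\gamma_j(v_{i+j})$ with $\gamma_j\in\operatorname{End}_k(R)$. The last coordinate of the equation $\gamma Y=Y\gamma$ says that $\gamma_j=0$ for $j\ge1$. The other coordinates then say that $\gamma_0$ is right $R$-linear. Thus $\operatorname{End}(N)\cong\operatorname{End}(R_R)\cong R$. ✓

## Indecomposables and $k$-Algebras

The following complement is not needed for the Theorem. It shows that the use of a decomposable control object does no harm: *if $N$ is indecomposable, then so is $M(N)$.*

Otherwise, $M(N)$ has a nonzero idempotent endomorphism $\varepsilon$ with $F(\varepsilon)=0$. The matrix $G$ in (2) is then nilpotent, so $\varepsilon$ annihilates the submodule $(I^d)_1$. Hence $I^d$ has a nonzero direct summand of the form $(0\subseteq A)$. By the Krull–Remak–Schmidt theorem, some $te_i$ lies in a proper direct summand $D$ of $E_i$.

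Now for each summand $\Lambda_m$ of $E_i$, the table shows a multiple $x$ of $te_i$ of height $m-1$ with $tx\in t^{m+1}E_i$. Since $D$ is a direct summand, $tx=t^{m+1}y$ for some $y\in D$. Then $x-t^my$ is an element of height $m-1$ in the socle of $D$, so $D$ has a summand $\Lambda_m$. The summands of $E_i$ have distinct lengths, so $D=E_i$, a contradiction.

If $\Lambda=k[T]/\langle T^n\rangle$, then matrices over $k$ serve as their own liftings, and $N\mapsto M(N)$ is a functor into $\mathcal S(\Lambda)$ itself. It is exact, since $M(N)_0\cong N\otimes_kI_0$ and $M(N)_1\cong(N\otimes_kI_1)\oplus N^2$ naturally as vector spaces. It preserves indecomposability by the above, and non-isomorphism by the Theorem.
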